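\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\ti}{\widetilde}

\title[On the converse of Miyaoka's theorem]{On the converse of Miyaoka's theorem and the birational models of uniruled manifolds}
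\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the uniruled birational classes in which the converse of Miyaoka's generic semipositivity theorem holds. A uniruled variety of dimension $n\ge 3$ has a smooth projective model with generically nef cotangent bundle if and only if its rational quotient either has dimension at most $n-2$, or carries a non-zero movable curve class dominated by a sum of rational curves. In these cases, the model can be chosen so that all its K\"ahler metrics have negative total scalar curvature. In the remaining case, every smooth projective model has a polarization whose Harder--Narasimhan filtration recovers the rational quotient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Converse statements of two uniruledness criteria}

Let $X$ be a complex projective manifold of dimension $n$. A \emph{polarization} of $X$ is a tuple $h=(H_1,\dots,H_{n-1})$ of ample divisors. Miyaoka and Mori~\cite{MM86} proved that $X$ is uniruled if $K_X\cdot H_1\cdots H_{n-1}<0$ for some polarization. Conversely, the canonical class of a uniruled manifold is negative on a covering family of curves. These curves are usually far from being complete intersections, and this leads to the following problem; see~\cite[Section~3]{Pet12}.

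\begin{prob}[Peternell]\label{prob-P}
Let $X$ be a uniruled projective manifold. Is there a polarization such that $K_X\cdot H_1\cdots H_{n-1}<0$?
\end{prob}

The total scalar curvature of a K\"ahler metric in a class $\omega$ is a positive multiple of $-K_X\cdot\omega^{n-1}$. So Problem~\ref{prob-P} has a metric counterpart, which asks for a K\"ahler metric of positive total scalar curvature. Such a metric forces uniruledness, by Heier and Wong~\cite{HW12}.

A finer criterion involves the whole tangent bundle. Let $T^+_h\subset T_X$ be the largest term of the Harder--Narasimhan filtration with respect to $h$ whose graded pieces all have positive slope. We say that $\Omega^1_X$ is \emph{generically nef} if $T_h^+=0$ for every $h$. By~\cite{MR82}, this means that $\Omega_X^1$ is nef on general complete intersection curves of large degree. Miyaoka's theorem~\cite{Miy87} states that $\Omega^1_X$ is generically nef if $X$ is not uniruled.

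More precisely, let $X\dto Z$ be the \emph{rational quotient} of $X$, that is, its maximal rationally connected fibration. Then $T_h^+$ is contained in the relative tangent sheaf $T_{X/Z}$; see Theorem~\ref{thm-KST}. The following strong converse was proposed in~\cite[Section~7]{KST07}.

\begin{prob}[Kebekus--Sol\'a Conde--Toma]\label{prob-KST}
Let $X$ be a uniruled projective manifold. Is there a polarization $h$ such that $T_h^+=T_{X/Z}$?
\end{prob}

For surfaces, Problem~\ref{prob-KST} has a positive answer, due to Neumann~\cite{Neu08} and to Sol\'a Conde and Toma~\cite{ST09}. The latter authors also obtained a positive answer in every dimension when polarizations are replaced by movable curve classes.

In the other direction, Sha and Wang~\cite{SW26} recently constructed, for each $n\ge3$, a uniruled projective manifold of dimension $n$ on which every K\"ahler metric has negative total scalar curvature. Thus Problem~\ref{prob-P} has a negative answer in general. Their statement concerns the degree of $T_X$, and does not by itself exclude subsheaves of positive slope.

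Uniruledness is a birational property, while the set of polarizations depends on the model. We therefore ask in which birational classes the two criteria detect uniruledness on every smooth model.

\subsection{Main results}

We answer this question for every uniruled variety of dimension at least three. The answer involves the rational curves in the base $Z$ of the rational quotient, although these curves never cover $Z$.

We say that a projective manifold $Z$ satisfies \emph{condition (R)} if there exist a movable class $\alpha\ne0$ in $N_1(Z)$ and rational curves $R_1,\dots,R_k\subset Z$ such that
$$[R_1]+\dots+[R_k]-\alpha\in\NE(Z).$$
Here $\NE(Z)$ is the closed cone of curves, and the $R_i$ may be singular. Condition (R) is birationally invariant (Corollary~\ref{cor-inv}).

\begin{thm}\label{thm-neg}
Let $W$ be a uniruled projective manifold of dimension $n\ge3$, with rational quotient $W\dto Z$. Assume that $\dim Z\le n-2$ or that $Z$ satisfies condition (R). Then $W$ is birational to a projective manifold $X$ such that, for all K\"ahler classes $\omega_1,\dots,\omega_{n-1}$ on $X$,
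\begin{enumerate}
\item $c_1(\cF)\cdot\omega_1\cdots\omega_{n-1}<0$ for every coherent subsheaf $0\ne\cF\subset T_{X/Z}$;
\item $K_X\cdot\omega_1\cdots\omega_{n-1}>0$.
\end{enumerate}
In particular, $\Omega_X^1$ is generically nef, and every K\"ahler metric on $X$ has negative total scalar curvature.
\end{thm}

Both problems have a negative answer for such an $X$. Our second result shows that they have a positive answer throughout each of the remaining birational classes.

\begin{thm}\label{thm-pos}
Let $X$ be a projective manifold of dimension $n\ge 2$, with rational quotient $X\dto Z$. Assume that $\dim Z=n-1$ and that $Z$ does not satisfy condition (R). Then there is an ample divisor $H$ on $X$ such that $K_X\cdot H^{n-1}<0$ and $T_h^+=T_{X/Z}$ for $h=(H,\dots,H)$.
\end{thm}

Consequently, in dimension at least three, the following statements fail in exactly the same birational classes: the converse of the Miyaoka--Mori criterion, its metric counterpart, the converse of Miyaoka's theorem, and the assertion of Problem~\ref{prob-KST}. For threefolds, the classification takes an explicit form.

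\begin{cor}\label{cor-three}
Let $W$ be a uniruled projective threefold, with rational quotient $W\dto Z$. The following are equivalent:
\begin{enumerate}
\item Problem~\ref{prob-P} has a positive answer for every smooth projective model of\, $W$.
\item Problem~\ref{prob-KST} has a positive answer for every smooth projective model of\, $W$.
\item No smooth projective model of\, $W$ has generically nef cotangent bundle.
\item $Z$ is a surface with finitely many rational curves (possibly none), and their intersection matrix is negative definite.
\end{enumerate}
\end{cor}

\begin{rem}
The answer is not stable under deformation. Take $W=Z\times\bP^1$, where $Z\subset\bP^3$ is a smooth quintic. If $Z$ is very general, it contains no rational curve~\cite{Xu94}, so Theorem~\ref{thm-pos} applies to every model of $W$. If $Z$ is the Fermat quintic, it has a plane section made of five lines, so Theorem~\ref{thm-neg} applies.

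In any dimension, condition (R) holds if a sum of rational curves lies in the interior of $\NE(Z)$. It fails if $Z$ has maximal Albanese dimension; see Lemma~\ref{lem-nefbig}.
\end{rem}

\subsection{Outline of the proofs of Theorems~\ref{thm-neg} and~\ref{thm-pos}}

Both proofs concern the degrees of ample classes on rational curves.

For Theorem~\ref{thm-pos}, the failure of condition (R) gives, by duality, arbitrarily big nef classes on $Z$ whose degrees on rational curves stay bounded. After a bounded correction, they become ample on any given model $X$. Their complete intersection curves approach the fibers of $X\dto Z$.

For Theorem~\ref{thm-neg}, we choose a transcendence basis $\varphi_1,\dots,\varphi_r$ of $\bC(W)$ over $\bC(Z)$. We look for a model on which each form $d\varphi_j$ has more zeros than poles along every complete intersection curve. There are three ingredients.
\begin{enumerate}
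\item Suitable blow-ups create many divisors along which $d\varphi_j$ vanishes. These divisors are ruled.
\item An exchange inequality for intersection numbers shows that the zeros dominate the poles, provided that the polarization is large enough on the rulings and small enough on finitely many other rational curves. This is where the assumption on $Z$ is used.
\item We impose these bounds on all K\"ahler classes at once. To do so, we blow up one curve which meets all the given curves many times, flip the curves on which an upper bound is needed, and resolve the singularities.
\end{enumerate}

\subsection{Organization of the article}

Section~\ref{sec-prelim} contains standard facts and the exchange inequality. Condition (R) is studied in Section~\ref{sec-dom}. The flips are constructed in Section~\ref{sec-flip}, and the forms $d\varphi_j$ are treated in Section~\ref{sec-pencils}. We prove Theorems~\ref{thm-neg} and~\ref{thm-pos} in Section~\ref{sec-proofs}, and Corollary~\ref{cor-three} in Section~\ref{sec-three}.

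\section{Preliminaries}\label{sec-prelim}

\subsection{Conventions and terminology}

We work over $\bC$. Manifolds are connected, and curves are irreducible. The spaces $N^1(X)$ and $N_1(X)$ have real coefficients. A real $(1,1)$-class is \emph{nef} if it is a limit of K\"ahler classes. By a \emph{sequence of blow-ups} we mean a composition of blow-ups along smooth connected centers.

A class in $N_1(X)$ is \emph{movable} if it is non-negative on all effective divisors. Pullbacks and pushforwards under birational morphisms of projective manifolds preserve movable classes. A big divisor is positive on every non-zero movable class.

We use two results of~\cite{BDPP13}. First, the cone of movable classes is the closed convex cone generated by the classes $\mu_*(H_1\cdots H_{n-1})$, where $\mu\colon X'\to X$ is a birational morphism from a projective manifold and the $H_i$ are ample. Second, the canonical class of a non-uniruled projective manifold is pseudoeffective.

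\subsection{The rational quotient}

We refer to~\cite[Section~IV.5]{Kol96} for the rational quotient $f\colon X\dto Z$. We always take $Z$ smooth and projective. It is not uniruled, by~\cite{GHS03}. The sheaf $T_{X/Z}$ is the saturated subsheaf of $T_X$ which generically equals $\ker(df)$.

\begin{thm}[{\cite{BM16,KST07}}]\label{thm-KST}
For every polarization $h$, the sheaf $T_h^+$ is a foliation whose general leaf is algebraic, with rationally connected closure. In particular, $T_h^+\subset T_{X/Z}$.
\end{thm}

A \emph{standard conic bundle} is a flat morphism $g\colon W\to Z$ of projective manifolds, whose fibers are plane conics, with $\rho(W)=\rho(Z)+1$. By Sarkisov~\cite[Theorem~1.13]{Sar82}, every fibration with general fiber $\bP^1$ is birational to a standard conic bundle.

\subsection{Transforms of nef classes}

Let $X\dto W$ be a birational map between projective manifolds of dimension $n$. Let $q\colon Y\to X$ and $p\colon Y\to W$ be a resolution of this map. The \emph{transform} of $\omega\in H^{1,1}(X,\bR)$ is $\omega_W:=p_*q^*\omega$. It does not depend on $Y$. Transforms from $W$ to $X$ are defined in the same way.

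\begin{lem}\label{lem-transform}
Let $\omega,\omega_1,\dots,\omega_{n-1}$ be nef classes on $X$.
\begin{enumerate}
\item $p^*\omega_W-q^*\omega$ is the class of an effective $p$-exceptional $\bR$-divisor.
\item Assume that $X\dto W$ identifies an open subset of $X$ with an open subset $U\subset W$. Then $\omega_W$ is non-negative on every curve meeting $U$. The classes $\omega$ and $\omega_W$ have the same restriction to every compact subvariety of $U$.
\item If the transforms $\theta_i$ of the $\omega_i$ are nef, then every nef class $\Phi$ on $W$ satisfies
$$\Phi_X\cdot\omega_1\cdots\omega_{n-1}\le\Phi\cdot\theta_1\cdots\theta_{n-1}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The class in (i) is killed by $p_*$, so it is a combination of $p$-exceptional divisors. Its opposite is $p$-nef, so it is effective by the negativity lemma. For (ii), choose $Y$ so that $p$ is an isomorphism over $U$, and apply (i). For (iii), start from $p^*\Phi\cdot q^*\omega_1\cdots q^*\omega_{n-1}$ and replace the factors $q^*\omega_i$ by $p^*\theta_i$ one at a time. By (i), no step decreases the product.
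\end{proof}

\subsection{Lifting curves}

The following lemma is well known; see~\cite{FL17} for cycles of any dimension.

\begin{lem}\label{lem-lift}
Let $g\colon W'\to W$ be a surjective morphism of projective varieties, with ample divisors $H'$ and $H$. There is a constant $c$ such that every curve in $W$ is the image of a curve $C'\subset W'$ with $H'\cdot C'\le c\,H\cdot g_*C'$. In particular, $g_*\NE(W')=\NE(W)$.
\end{lem}

\begin{proof}
Replacing $W'$ with a subvariety, we may assume that $g$ is generically finite. Then $c\,g^*H-H'$ is $\bQ$-linearly equivalent to an effective divisor $D$ for some $c$. This settles the curves which do not lie in $g(D)$. We conclude by induction on the dimension, applied to the components of $g(D)$. The last assertion follows because bounded sequences of effective classes lift to bounded sequences.
\end{proof}

\subsection{An exchange inequality}

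When $\delta_1=\dots=\delta_n$, the next lemma is Siu's inequality \cite[Theorem~2.2.15]{Laz04}, up to the constant. The general case is a quantitative form of the exchange axiom for valuated matroids~\cite{DW92}. We prove it by the usual passage from three-term relations to that axiom. The link between valuated matroids and intersection numbers is due to Br\"and\'en and Huh~\cite{BH20}; see~\cite{HMWX26} for further inequalities on volume polynomials.

\begin{lem}\label{lem-exchange}
Let $\delta_0,\dots,\delta_n$ be nef classes on a projective manifold of dimension $n$, and let $\alpha$ be a movable class. Then
$$(\delta_0\cdot\alpha)(\delta_1\cdots\delta_n)\le 4^{n-1}\sum_{i=1}^n(\delta_i\cdot\alpha)\,(\delta_0\cdots\widehat{\delta_i}\cdots\delta_n).$$
\end{lem}

\begin{proof}
We first recall Ptolemy's inequality. Let $(q_{ij})$ be a symmetric $4\times4$ matrix with positive entries and at most one positive eigenvalue. Put $x=\sqrt{q_{12}q_{34}}$, $y=\sqrt{q_{13}q_{24}}$ and $z=\sqrt{q_{14}q_{23}}$. Then
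\begin{equation}\label{eq-ptolemy}
x\le y+z.
\end{equation}
Indeed, after replacing the diagonal by zero, the matrix has exactly one positive eigenvalue. So its determinant, which equals
$$-(x+y+z)(-x+y+z)(x-y+z)(x+y-z),$$
is non-positive. This gives~\eqref{eq-ptolemy}.

The inequality of the lemma is linear in $\alpha$, and continuous and homogeneous in each $\delta_i$. After passing to a birational model, we may thus assume that $\alpha$ is a product of $n-1$ ample classes, that the $\delta_i$ are K\"ahler, and that $\delta_i\cdot\alpha=1$ for all $i$. It remains to prove the case $p=n$ of the following statement.

\emph{Let $\delta_0,\dots,\delta_p,\eta_1,\dots,\eta_{p-1}$ be K\"ahler classes, and let $\kappa$ be a product of $n-p$ K\"ahler classes. Assume that $\kappa\,\delta_i\,\eta_1\cdots\eta_{p-1}=1$ for all $i$, and put $m_i=\kappa\prod_{l\ne i}\delta_l$. Then $m_0\le4^{p-1}\max_{i\ge1}m_i$.}

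This is clear for $p=1$. Let $p\ge2$, and put $m_{ij}=\kappa\,\eta_{p-1}\prod_{l\ne i,j}\delta_l$ for $i\ne j$. Choose distinct $i,j\ge1$ for which $m_{ij}$ is maximal. The induction hypothesis, applied to $\kappa\,\eta_{p-1}$ and the classes $(\delta_l)_{l\ne j}$, gives $m_{0j}\le4^{p-2}m_{ij}$. Likewise, $m_{0i}\le4^{p-2}m_{ij}$.

By the mixed Hodge index theorem~\cite{DN06}, the form $(\xi,\xi')\mapsto\xi\,\xi'\,\kappa\prod_{l\ne0,i,j}\delta_l$ on $H^{1,1}$ has one positive eigenvalue. Applying~\eqref{eq-ptolemy} to the Gram matrix of $\delta_i,\delta_j,\delta_0,\eta_{p-1}$, we get
$$\sqrt{m_0m_{ij}}\le\sqrt{m_jm_{0i}}+\sqrt{m_im_{0j}}.$$
Hence $m_0\le4^{p-1}\max(m_i,m_j)$.
\end{proof}

\section{Curve classes dominated by rational curves}\label{sec-dom}

For a projective manifold $W$, let $\Rat(W)\subset N_1(W)$ be the linear span of the rational curves. We call $\alpha\in\NE(W)$ \emph{dominated} if $\alpha+\beta\in\Rat(W)$ for some $\beta\in\NE(W)$. Equivalently, $\gamma-\alpha\in\NE(W)$ for some sum $\gamma$ of rational curves. Condition (R) says that some non-zero movable class is dominated.

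\subsection{Birational invariance}

\begin{lem}\label{lem-dom}
Let $g\colon W'\to W$ be a sequence of blow-ups or a standard conic bundle. Then $g_*^{-1}\Rat(W)=\Rat(W')$. A class $\alpha'\in\NE(W')$ is dominated if and only if $g_*\alpha'$ is dominated.
\end{lem}

\begin{proof}
It suffices to treat a single blow-up and a standard conic bundle. In both cases, $\ker(g_*)$ is spanned by a rational curve. Moreover, every rational curve in $W$ is the image of a rational curve in $W'$. For a blow-up, take the strict transform or a section of a projective bundle over $\bP^1$. For a conic bundle, use Tsen's theorem. This proves the first assertion.

Pushforwards of dominated classes are clearly dominated. Conversely, assume that $g_*\alpha'+\beta\in\Rat(W)$ with $\beta\in\NE(W)$. By Lemma~\ref{lem-lift}, we have $\beta=g_*\beta'$ with $\beta'\in\NE(W')$. Then $\alpha'+\beta'\in\Rat(W')$.
\end{proof}

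\begin{cor}\label{cor-inv}
Condition (R) is a birational invariant of projective manifolds.
\end{cor}

\begin{proof}
Let $\alpha\ne0$ be a dominated movable class on $Z$, and let $Z'$ be birational to $Z$. Choose a sequence of blow-ups $g\colon Y\to Z$ with a birational morphism $g'\colon Y\to Z'$. The class $g^*\alpha$ is non-zero, movable and dominated. So $g'_*g^*\alpha$ is movable and dominated. It is non-zero because the pullback to $Y$ of an ample divisor on $Z'$ is big.
\end{proof}

\subsection{Dual statements}

\begin{lem}\label{lem-nefbig}
If $Z$ carries a nef and big class $B\in N^1(Z)$ which vanishes on all rational curves, then $Z$ does not satisfy condition (R).
\end{lem}

\begin{proof}
Being nef, $B$ vanishes on every dominated class. Being big, it is positive on every non-zero movable class.
\end{proof}

We will need a weak form of the converse.

\begin{lem}\label{lem-dual}
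Assume that $Z$ does not satisfy condition (R), and let $H$ be ample on $Z$. Then there are nef classes $B_k\in N^1(Z)$, for $k\ge1$, such that $B_k-kH$ is pseudoeffective and the linear forms ${B_k}_{|\Rat(Z)}$ form a bounded sequence.
\end{lem}

\begin{proof}
Let $\gamma$ be the sum of finitely many rational curves spanning $\Rat(Z)$. It suffices to find a nef class $B_k$ such that $B_k-kH$ is pseudoeffective and $B_k\cdot\gamma\le1$. In $N^1(Z)\oplus\bR$, consider the closed convex cones
$$\cC_1=\{(B,s)\mid B\text{ is nef}\},\qquad\cC_2=\{(B,s)\mid B-sH\text{ is pseudoeffective}\}.$$
If $B_k$ does not exist, then the linear form $(B,s)\mapsto kB\cdot\gamma-s$ is non-negative on $\cC_1\cap\cC_2$. The interiors of the two cones meet, so the dual of their intersection is the sum of their duals. Thus our linear form can be written as
$$(B,s)\longmapsto B\cdot\beta+(B-sH)\cdot\alpha,$$
with $\beta\in\NE(Z)$ and $\alpha$ movable. We obtain $k\gamma=\alpha+\beta$ and $H\cdot\alpha=1$. So $Z$ satisfies condition (R), contrary to the assumption.
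\end{proof}

\subsection{Admissible systems of rational curves}

We call a non-empty collection of curves $\Gamma_1,\dots,\Gamma_k$ in a projective manifold an \emph{admissible system} if
\begin{itemize}
\item the $\Gamma_j$ are smooth, rational and pairwise disjoint;
\item each $\Gamma_j$ is numerically equivalent to a curve $\Gamma'_j$ which is not in the collection;
\item there are divisors $F_1,\dots,F_k$ with $F_j\cdot\Gamma_j=1$ and $F_j\cdot\Gamma_l=0$ for $l\ne j$.
\end{itemize}

\begin{lem}\label{lem-adm}
Let $W$ be a projective manifold of dimension $n\ge3$ containing a rational curve. There are a sequence of blow-ups $W_1\to W$ and an admissible system $\Gamma_1,\dots,\Gamma_k$ in $W_1$ with the following property. For every dominated class $\alpha$ on $W_1$, there is a $c>0$ such that $c\sum_j[\Gamma_j]-\alpha\in\NE(W_1)$.
\end{lem}

\begin{proof}
Choose finitely many rational curves spanning $\Rat(W)$, and blow up points until their strict transforms are smooth and disjoint. In each exceptional $\bP^{n-1}$, choose a line which avoids these strict transforms and the images of the later centers. This is possible because $n\ge3$. By Lemma~\ref{lem-dom}, we obtain a manifold $W'$ such that $\Rat(W')$ is spanned by pairwise disjoint smooth rational curves $R_1,\dots,R_k$.

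Blow up the $R_j$, with exceptional divisors $P_j\to R_j$. Then blow up one point $p_j\in P_j$ for each $j$, with exceptional divisor $F_j$. Let $W_1$ be the result. Consider the following effective classes on $W_1$: the class $\sigma_j$ of a section of $P_j$ avoiding $p_j$, the class $\lambda_j$ of the strict transform of a line through $p_j$ in a fiber of $P_j$, and the class $e_j$ of a line in $F_j$. They span $\Rat(W_1)$.

Sections of $P_j$ correspond to line subbundles of the normal bundle of $R_j\simeq\bP^1$. So for $N\gg0$, infinitely many sections through $p_j$ have class $\sigma_j+N\cdot(\text{line})$. Let $\Gamma_j$ and $\Gamma'_j$ be the strict transforms of two of them. Their class is
$$\sigma_j+N\lambda_j+(N-1)e_j.$$
The $\Gamma_j$ form an admissible system. All the above coefficients are positive, so for each $\gamma\in\Rat(W_1)$, the class $c\sum_j[\Gamma_j]-\gamma$ is effective when $c$ is large. The lemma follows.
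\end{proof}

\section{Birational models with few K\"ahler classes}\label{sec-flip}

\subsection{Flipping rational curves}

The local model in the next lemma is the usual toric flip given by a variation of $\bC^*$-quotients; see~\cite{Tha96}. The coprimality assumption ensures that the flipped variety is smooth at the general point of the flipped locus. So a resolution of singularities does not undo the flip.

\begin{lem}\label{lem-flip}
Let $f\colon W\to\overline W$ be a birational morphism from a projective manifold of dimension $n\ge3$ onto a normal projective variety. Assume that its exceptional locus is a disjoint union of smooth rational curves $\Gamma_j$, lying on a smooth surface $S\subset W$, and that
$$N_{\Gamma_j/S}\simeq\cO(-a_j),\qquad {N_{S/W}}_{|\Gamma_j}\simeq\cO(-b_j)^{\oplus n-2},$$
where $0<a_j\le b_j$ are coprime. Assume also that some divisor $F$ has degree $1$ on every $\Gamma_j$.

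Then there is a projective manifold $X$, containing $W\setminus\bigcup_j\Gamma_j$ as a Zariski open subset, such that $\omega_W\cdot\Gamma_j\le0$ for every $j$ and every K\"ahler class $\omega$ on $X$.
\end{lem}

\begin{proof}
Fix $\Gamma=\Gamma_j$, and write $a=a_j$, $b=b_j$ and $o=f(\Gamma)$. Let $\bC^*$ act on $\bC^{n+1}$, with coordinates $(u,v,x,y_1,\dots,y_{n-2})$ and weights $(1,1,-a,-b,\dots,-b)$. Let $Q^0$ be the affine quotient, and put
$$Q^-=\{(u,v)\ne0\}/\bC^*,\qquad Q^+=\{(x,y)\ne0\}/\bC^*.$$
The morphisms $Q^\pm\to Q^0$ are projective, and are isomorphisms away from the vertex. The variety $Q^-$ is the total space of $\cO(-a)\oplus\cO(-b)^{\oplus n-2}$ over $\bP^1$, and its fiber over the vertex is the zero section. The fiber of $Q^+$ over the vertex is $\Pi=\bP(a,b,\dots,b)$, which has codimension two and positive dimension. The divisor $\{u=0\}\subset Q^+$ is $\bQ$-Cartier, and its opposite is ample over $Q^0$. Since $\gcd(a,b)=1$, the action is free where $x\ne0$ and $y\ne0$. So $Q^+$ is smooth at the general point of $\Pi$.

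We compare $f$ with $Q^-\to Q^0$. Let $I$ and $J$ be the ideal sheaves of $\Gamma$ and $S$, and let $\cL=\cO(F)$. Since $b\ge a$, the conormal sequence splits:
$$I/I^2\simeq\cO(a)\oplus J/JI,\qquad J/JI\simeq\cO(b)^{\oplus n-2}.$$
The summands of $I^l/I^{l+1}$ have degree at least $la$, and $JI^l/JI^{l+1}$ is a quotient of $(J/JI)\otimes(I^l/I^{l+1})$. By the theorem on formal functions, $R^1f_*$ therefore vanishes at $o$ for each of the sheaves
$$I\otimes\cM,\qquad I^2\otimes\cL^{-a},\qquad JI\otimes\cL^{-b},$$
where $\cM$ is any line bundle with $\cM\cdot\Gamma\ge0$.

It follows that a line bundle of degree zero on $\Gamma$ is trivial over a neighborhood of $o$. It also follows that, for a small affine neighborhood $\overline U$ of $o$, we can find on $U=f^{-1}(\overline U)$ sections $u,v$ of $\cL$, a section $x$ of $I\otimes\cL^{-a}$ and sections $y_i$ of $J\otimes\cL^{-b}$, such that $u,v$ restrict to a basis of $H^0(\Gamma,\cO(1))$ and $(x,y)$ induces the above splitting of $I/I^2$.

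After shrinking $\overline U$, these sections define a morphism $U\to Q^-$. It identifies the formal neighborhood of $\Gamma$ with that of the zero section. By the theorem on formal functions again, the induced morphism $\overline U\to Q^0$ is \'etale at $o$. We shrink $\overline U$ so that it is \'etale everywhere and $o$ is the only point over the vertex.

For each $j$, replace $\overline U$ by $\overline U\times_{Q^0}Q^+$. We obtain a normal variety $W^+$, proper over $\overline W$ and isomorphic to $W$ in codimension one. Write $D^+$ for the strict transform on $W^+$ of a divisor $D$ on $W$. Over $\overline U$ we have $F^+\sim\{u=0\}$. So $-F^+$ is $\bQ$-Cartier and ample over $\overline W$, and $W^+$ is projective. For any $D$, the divisor $D-(D\cdot\Gamma)F$ is principal near $\Gamma$. Hence
\begin{equation}\label{eq-flip}
D^+\sim(D\cdot\Gamma)\,F^+\quad\text{near }\Pi.
\end{equation}

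Let $X\to W^+$ be a projective resolution which is an isomorphism over the smooth locus. Choose a curve $\Gamma^+\subset\Pi$ through a smooth point $w$ of $W^+$. Let $H$ be a very ample effective divisor on $X$ avoiding $w$, and let $D$ be its image in $W$. Then $D^+$ is effective and does not contain $\Gamma^+$, so $D^+\cdot\Gamma^+\ge0$. As $F^+\cdot\Gamma^+<0$, we deduce from~\eqref{eq-flip} that $D\cdot\Gamma\le0$. This proves the lemma for ample classes.

Finally, by Kleiman's criterion, a K\"ahler class $\omega$ defines the same linear form on $N_1(X)$ as some ample $\bR$-divisor. In the notation of Lemma~\ref{lem-transform}, the number $\omega_W\cdot\Gamma=\omega\cdot q_*p^*[\Gamma]$ only depends on this linear form.
\end{proof}

\subsection{Prescribing degrees on finitely many curves}

\begin{pro}\label{pro-pin}
Let $W$ be a projective manifold of dimension $n\ge3$, with an ample $\bQ$-divisor $A$ and an admissible system $\Gamma_1,\dots,\Gamma_k$. Let $\Lambda_1,\dots,\Lambda_l\subset W$ be smooth curves, disjoint from each other and from the $\Gamma_j$. For every sufficiently large and divisible $m$, there are a smooth curve $C_m\subset W$ and a projective manifold $X_m$ with the following properties.
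\begin{enumerate}
\item The classes $\frac1m[C_m]$ are bounded. The curve $C_m$ meets every $\Gamma_j$, and it meets $\Lambda_i$ in a finite set of at least $\frac m2A\cdot\Lambda_i$ points.
\item Let $\pi\colon\ti W\to W$ be the blow-up of $C_m$, with exceptional divisor $E$. The complement in $\ti W$ of the strict transforms $\ti\Gamma_j$ is a Zariski open subset of $X_m$.
\item Every K\"ahler class on $X_m$ has a positive multiple whose transform on $\ti W$ is $\pi^*\theta-\frac1mE$, where $\theta$ is nef and
$$\theta\cdot\Gamma_j\le2A\cdot\Gamma_j,\qquad\theta\cdot\Lambda_i\ge\tfrac12A\cdot\Lambda_i\qquad\text{for all }i,j.$$
\end{enumerate}
\end{pro}

\begin{proof}
Let $H$ be a sufficiently ample divisor. Let $S$ be the intersection of $n-2$ general members of $|H|$ containing all the $\Gamma_j$ and the $\Lambda_i$. It is a smooth connected surface. Indeed, smoothness away from the curves is Bertini's theorem. Along the curves, it holds because a general section of a globally generated bundle of rank at least two on a curve has no zero. For $H$ large, the integers
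$$a_j:=-(\Gamma_j^2)_S=(n-2)H\cdot\Gamma_j-\deg N_{\Gamma_j/W}$$
are positive. By Artin's criterion~\cite[Theorem~2.3]{Art62}, the $\Gamma_j$ can be contracted in $S$ to give a normal projective surface. So there is a base point free divisor $P$ on $S$ whose curves of degree zero are exactly the $\Gamma_j$.

The data $H$, $S$ and $P$ are now fixed. Put
$$M=mA+\sum_j\epsilon_jF_j,$$
where the integers $0\le\epsilon_j<a_j$ are chosen so that $b_j:=(M-H)\cdot\Gamma_j$ is congruent to $1$ modulo $a_j$. There are finitely many possible $\epsilon_j$. So for $m$ large, we have $b_j\ge a_j$ and $H^1(W,I_S(M))=0$, the sheaves $I_S(M)$ and $I_S(M-H)$ are globally generated, and $M_{|S}-P$ is very ample. Let $C_m$ be a general member of $|M_{|S}-P|$. On $S$, we have
\begin{equation}\label{eq-Cm}
C_m\cdot\Gamma_j=M\cdot\Gamma_j=mA\cdot\Gamma_j+O(1),\qquad C_m\cdot\Lambda_i=mA\cdot\Lambda_i+O(1),
\end{equation}
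and these intersections are transverse. This proves (i).

The exact sequence
$$0\longrightarrow I_S(M)\longrightarrow I_{C_m}(M)\longrightarrow\cO_S(P)\longrightarrow0$$
shows that $\pi^*M-E$ is base point free. We claim that its curves of degree zero are exactly the $\ti\Gamma_j$. On the strict transform $\ti S\simeq S$, it restricts to $P$. It is positive on curves contracted by $\pi$. It is also positive on all other curves not contained in $\ti S$, because the base locus of $|\pi^*(M-H)-E|$ lies in $\ti S$.

Thus $\pi^*M-E$ defines a birational morphism onto a normal projective variety, with exceptional locus $\bigcup_j\ti\Gamma_j$. The bundle $N_{\ti S/\ti W}\simeq\cO_S(H-C_m)^{\oplus n-2}$ restricts to $\cO(-b_j)^{\oplus n-2}$ on $\ti\Gamma_j$. So Lemma~\ref{lem-flip} applies, with $F=\pi^*\sum_jF_j$. It gives a manifold $X_m$ satisfying (ii).

Let $\omega$ be a K\"ahler class on $X_m$, and write its transform as $\pi^*\theta-\tau E$. A general line in a fiber of $E$ is a curve in $X_m$, so $\tau>0$. We rescale $\omega$ so that $\tau=1/m$. The class $\pi^*\theta-\frac1mE$ is non-positive on the $\ti\Gamma_j$ by Lemma~\ref{lem-flip}, and non-negative on all other curves by Lemma~\ref{lem-transform}(ii). Together with~\eqref{eq-Cm}, this gives the inequalities in (iii) for $m$ large, independently of $\omega$.

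It remains to see that $\theta$ is nef. It is non-negative on every curve other than $C_m$ and the $\Gamma_j$. It is non-negative on those as well, since $C_m$ moves in $S$ and $\Gamma_j\equiv\Gamma_j'$. Moreover, a K\"ahler form on $X_m$ yields a closed positive current in $\theta$ which is smooth outside $C_m\cup\bigcup_j\Gamma_j$. Now a class containing a closed positive current is nef if it is nef on the components of the upper level sets of the Lelong numbers of that current~\cite[Proposition~3.3]{DP04}. Hence $\theta$ is nef.
\end{proof}

\section{Differentials of rational functions}\label{sec-pencils}

The following proposition is the main step towards Theorem~\ref{thm-neg}.

\begin{pro}\label{pro-main}
Let $W$ be a projective manifold of dimension $n\ge3$. For $j=1,\dots,r$, let $(\varphi_j,\psi_j)\colon W\to\bP^1\times\bP^1$ be a surjective morphism, and let $\Phi_j$ and $\Psi_j$ be the classes of the fibers of $\varphi_j$ and $\psi_j$. Assume that for each $j$, there is a dominated movable class $\alpha_j$ with
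$$\Phi_j\cdot\alpha_j=0\qquad\text{and}\qquad\Psi_j\cdot\alpha_j>0.$$
Then there are a projective manifold $X$ birational to $W$ and divisors $L_1,\dots,L_r$ on $X$ such that $d\varphi_j$ defines a morphism $\cO_X(L_j)\to\Omega_X^1$, and
$$L_j\cdot\omega_1\cdots\omega_{n-1}>0$$
for every $j$ and all K\"ahler classes $\omega_1,\dots,\omega_{n-1}$ on $X$.
\end{pro}

We start with a construction on surfaces. Let $x,y$ be the affine coordinates on $\bP^1\times\bP^1$.

\begin{lem}\label{lem-surface}
For every $d\ge1$, there are a sequence of blow-ups $\Sigma\to\bP^1\times\bP^1$, a nef $\bQ$-divisor $P$ on $\Sigma$, and $d^2$ disjoint exceptional curves $e\subset\Sigma$, such that
\begin{enumerate}
\item the pushforward of $P$ has bidegree $(1,2)$;
\item $P\cdot e=1/d$ for each of these curves;
\item $dx$ is regular near each $e$ and vanishes along $e$, as a section of $\Omega^1_\Sigma$.
\end{enumerate}
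\end{lem}

We call these $d^2$ curves \emph{distinguished}.

\begin{proof}
Let $p(x)$ and $q(y)$ be polynomials of degree $d$ with simple roots. Blow up each point $(x_0,y_0)$ with $p(x_0)=q(y_0)=0$. Then blow up the point of the exceptional curve $e'$ given by the direction of $\{x=x_0\}$, and let $e$ be the second exceptional curve. Near a general point of $e=\{s=0\}$, we have $x-x_0=s^2t$ and $y-y_0=s$. This proves (iii).

The ideal $(p,q^2)$ is globally generated in bidegree $(d,2d)$. Its pullback to $\Sigma$ is $\cO(-\sum(e'+2e))$, where $e'$ now denotes the strict transform. So $\cO(d,2d)-\sum(e'+2e)$ is nef, and it has degree $1$ on each $e$. We divide it by $d$ to get $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-main}]
As $\alpha_1\ne0$ is dominated, $W$ contains a rational curve. By Lemma~\ref{lem-dom}, the assumptions are preserved when we pull back all the data under a sequence of blow-ups. By Lemma~\ref{lem-adm}, we may thus assume that $W$ carries an admissible system $\Gamma_1,\dots,\Gamma_k$, with sum $\Gamma$, such that
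\begin{equation}\label{eq-c}
c\,[\Gamma]-\alpha_j\in\NE(W)
\end{equation}
for some $c>0$ and all $j$. Put
$$c_1=1+\sum_{j}(\Phi_j+2\Psi_j)\cdot\Gamma,\qquad c_2=\max_j\frac{4^{n-1}\cdot2cc_1}{\Psi_j\cdot\alpha_j}.$$
Fix an integer $d\ge4c_2+2$, and let $\Sigma$ and $P$ be given by Lemma~\ref{lem-surface}.

\smallskip
\emph{Step 1. The model $W'$.}
We compose the $\varphi_j$ and the $\psi_j$ with general automorphisms of $\bP^1$. This does not change $\Phi_j$ and $\Psi_j$. It multiplies $d\varphi_j$ by a rational function, which only changes $L_j$ by a principal divisor. Let
$$W'=W\times_{(\bP^1\times\bP^1)^r}\Sigma^r,$$
with projections $\nu\colon W'\to W$ and $g_j\colon W'\to\Sigma$. We apply Kleiman's transversality theorem~\cite{Kle74} to $\Sigma^r$, and to the products in which one or two factors are replaced by an exceptional curve or a point. It gives the following.
\begin{itemize}
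\item $W'$ is a projective manifold and $\nu$ is birational.
\item For every exceptional curve $e\subset\Sigma$, we have $g_j^{-1}(e)\simeq V\times e$. Here $V$ is the fiber of $g_j$ over any point of $e$, and it is smooth of pure dimension $n-2$. Such divisors have no common component for different values of $j$.
\end{itemize}
By generality, $\nu$ is also an isomorphism over a neighborhood of the curves $\Gamma_l$ and $\Gamma'_l$. So the $\Gamma_l$ form an admissible system in $W'$. We keep the notation $\Phi_j,\Psi_j$ for the pullbacks of these classes. A fiber of $g_j$ of pure codimension two has class $\Phi_j\cdot\Psi_j$.

Let $G_j\subset W'$ be the preimage under $g_j$ of the union of the distinguished curves. It is a smooth divisor, disjoint from $\Gamma$, along which $d\varphi_j$ vanishes.

We now choose two kinds of smooth curves in $W'$. First, in every component of every $G_j$, we choose a general ruling $\{v\}\times e$. These rulings are pairwise disjoint, because a general ruling of $G_j$ is mapped by each other $g_{j'}$ to a point outside the exceptional curves. Second, for $j=1,\dots,r$ in turn, we choose a component $V_j$ of a general fiber of $g_j$ and a smooth curve $\Lambda'_j\subset V_j$. The variety $V_j$ is disjoint from $\Gamma$ and from the curves chosen before it.

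Finally, let $A$ be the sum of $\sum_jg_j^*P$ and a small ample $\bQ$-divisor. Then $A$ is ample, we have $A\cdot\Gamma\le c_1$, and $A$ has degree at least $1/d$ on each ruling.

\smallskip
\emph{Step 2. Two estimates on $W'$.}
Let $\theta_1,\dots,\theta_{n-1}$ be nef classes on $W'$ such that
\begin{equation}\label{eq-bounds}
\theta_i\cdot\Gamma\le2c_1,\qquad\theta_i\cdot\Lambda\ge\frac1{2d}\quad\text{for each chosen ruling }\Lambda.
\end{equation}
Put
$$\Theta_j=\sum_{i=1}^{n-1}\Phi_j\cdot\Psi_j\cdot\theta_1\cdots\widehat{\theta_i}\cdots\theta_{n-1}.$$

\begin{claim}
We have $G_j\cdot\theta_1\cdots\theta_{n-1}\ge\frac d2\,\Theta_j$ and $\Phi_j\cdot\theta_1\cdots\theta_{n-1}\le c_2\,\Theta_j$.
\end{claim}

Let $V^\circ\times e$ be a component of $G_j$, with ruling $\Lambda$. As $e\simeq\bP^1$, the K\"unneth formula gives
$$(V^\circ\times e)\cdot\theta_1\cdots\theta_{n-1}=\sum_i(\theta_i\cdot\Lambda)\,(V^\circ\cdot\theta_1\cdots\widehat{\theta_i}\cdots\theta_{n-1}).$$
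By~\eqref{eq-bounds}, the components over one distinguished curve contribute at least $\Theta_j/2d$ in total. There are $d^2$ distinguished curves, so the first inequality follows.

For the second inequality, we first check that $\nu_*\theta_i$ is non-negative on every curve $C\subset W$. Lift $C$ birationally to a curve $C'\subset W'$, taking $g_l$ constant on $C'$ whenever $(\varphi_l,\psi_l)$ is constant on $C$. A prime $\nu$-exceptional divisor $N$ is a connected component of $g_l^{-1}(e)$ for some $l$ and some exceptional curve $e$. If $C'\subset N$, then $g_l$ contracts $C'$, so $N\cdot C'=g_l^*e\cdot C'=0$. Thus $N\cdot C'\ge0$ in all cases. By Lemma~\ref{lem-transform}(i), we get $\nu_*\theta_i\cdot C\ge\theta_i\cdot C'\ge0$.

It now follows from~\eqref{eq-c} and~\eqref{eq-bounds} that
$$\theta_i\cdot\nu^*\alpha_j=\nu_*\theta_i\cdot\alpha_j\le c\,\nu_*\theta_i\cdot\Gamma=c\,\theta_i\cdot\Gamma\le2cc_1.$$
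Apply Lemma~\ref{lem-exchange} to the movable class $\nu^*\alpha_j$ and to
$$(\delta_0,\dots,\delta_n)=(\Psi_j,\theta_1,\dots,\theta_{n-1},\Phi_j).$$
The last term of the sum vanishes, because $\Phi_j\cdot\alpha_j=0$. We obtain
$$(\Psi_j\cdot\alpha_j)(\Phi_j\cdot\theta_1\cdots\theta_{n-1})\le4^{n-1}\cdot2cc_1\,\Theta_j,$$
which proves the claim.

\smallskip
\emph{Step 3. The model $X$.}
Apply Proposition~\ref{pro-pin} to $W'$, to $A$, to the system $\Gamma_1,\dots,\Gamma_k$, and to all the curves chosen in Step~1. We use the notation $C_m$, $\pi$, $E$ of that proposition, and we show that $X=X_m$ works for $m$ large.

The curve $C_m$ meets $\Gamma$, so it lies neither in $G_j$ nor in $V_j$. The strict transforms $\ti G_j=\pi^*G_j$ and $\ti V_j$ avoid the flipped curves, so we can regard them as subvarieties of $X$. Let $\Phi_{j,X}$ be the polar divisor of $\varphi_j$ on $X$. Its class is the transform of $\Phi_j$. The form $d\varphi_j$ vanishes along $\ti G_j$, and its poles are bounded by $2\Phi_{j,X}$. So it defines a morphism $\cO_X(L_j)\to\Omega_X^1$, where
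$$L_j:=\ti G_j-2\Phi_{j,X}.$$

Let $\omega_1,\dots,\omega_{n-1}$ be K\"ahler classes on $X$, rescaled so that their transforms are $\pi^*\theta_i-\frac1mE$. By Proposition~\ref{pro-pin}(iii), the $\theta_i$ are nef and satisfy~\eqref{eq-bounds}. Lemma~\ref{lem-transform} and the claim give
\begin{align*}
\ti G_j\cdot\omega_1\cdots\omega_{n-1}&=G_j\cdot\theta_1\cdots\theta_{n-1}-m^{1-n}\,G_j\cdot C_m\ \ge\ \tfrac d2\,\Theta_j-m^{1-n}\,G_j\cdot C_m,\\
\Phi_{j,X}\cdot\omega_1\cdots\omega_{n-1}&\le\Phi_j\cdot\theta_1\cdots\theta_{n-1}\ \le\ c_2\,\Theta_j.
\end{align*}
By Proposition~\ref{pro-pin}(i), we have $G_j\cdot C_m\le c_3m$ with $c_3$ independent of $m$. Since $d\ge4c_2+2$, we obtain
\begin{equation}\label{eq-L}
L_j\cdot\omega_1\cdots\omega_{n-1}\ge\Theta_j-c_3\,m^{2-n}.
\end{equation}

It remains to bound $\Theta_j$ from below. The variety $\ti V_j$ is the blow-up of $V_j$ along the finite scheme $C_m\cap V_j$. Let $\mu$ be the sum of the Hilbert--Samuel multiplicities of its ideal. Then
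$$0\le\ti V_j\cdot\omega_2\cdots\omega_{n-1}=V_j\cdot\theta_2\cdots\theta_{n-1}-\mu\,m^{2-n}.$$
We have $\mu\ge\#(C_m\cap\Lambda'_j)\ge\frac m2A\cdot\Lambda'_j$. Therefore
$$\Theta_j\ge V_j\cdot\theta_2\cdots\theta_{n-1}\ge\tfrac12(A\cdot\Lambda'_j)\,m^{3-n}.$$
So the right-hand side of~\eqref{eq-L} is positive as soon as $mA\cdot\Lambda'_j>2c_3$ for all $j$. This condition does not involve the $\omega_i$, and the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{thm-neg} and~\ref{thm-pos}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-neg}]
Let $r=n-\dim Z$, and let $\varphi_1,\dots,\varphi_r$ be a transcendence basis of $\bC(W)$ over $\bC(Z)$. We first produce the remaining data of Proposition~\ref{pro-main} on a suitable model of $W$.

Assume that $r\ge2$. After blowing up $W$, we may assume that $f\colon W\to Z$ and the $\varphi_j$ are morphisms. Taking indices modulo $r$, we put $\psi_j=\varphi_{j+1}$. Let $\alpha_j$ be the class of a general fiber of
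$$\big(f,(\varphi_l)_{l\ne j+1}\big)\colon W\longrightarrow Z\times(\bP^1)^{r-1}.$$
It is movable, with $\Phi_j\cdot\alpha_j=0$ and $\Psi_j\cdot\alpha_j>0$. It is supported on a general fiber of $f$. That fiber is rationally connected, so its space of curve classes is spanned by rational curves~\cite[IV.3.13.3]{Kol96}. Hence $\alpha_j\in\Rat(W)$, and $\alpha_j$ is dominated.

Assume now that $r=1$ and that $Z$ satisfies condition (R). By Sarkisov's theorem and Corollary~\ref{cor-inv}, we may assume that $W\to Z$ is a standard conic bundle. Let $\alpha_Z\ne0$ be a dominated movable class on $Z$. Let $\psi_1\in\bC(Z)$ be given by a general pencil in a very ample linear system $|H|$. After a sequence of blow-ups of $W$, the maps $\varphi_1$ and $\psi_1$ are morphisms. Let $f\colon W\to Z$ be the resulting morphism, and let $\delta>0$ be the degree of $\varphi_1$ on its general fiber. Define $\alpha_1\in N_1(W)$ by
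$$D\cdot\alpha_1=f_*(\Phi_1\cdot D)\cdot\alpha_Z\qquad\text{for }D\in N^1(W).$$
If $D$ is effective, then so is $f_*(\Phi_1\cdot D)$. Thus $\alpha_1$ is movable. We have $f_*\alpha_1=\delta\,\alpha_Z$, so $\alpha_1$ is dominated by Lemma~\ref{lem-dom}. Clearly $\Phi_1\cdot\alpha_1=0$. Finally, $f^*H-\Psi_1$ is represented by a divisor lying over the base locus of the pencil, which has codimension two. Hence $\Psi_1\cdot\alpha_1=\delta\,H\cdot\alpha_Z>0$.

In both cases, $\varphi_j$ and $\psi_j$ are algebraically independent, so Proposition~\ref{pro-main} applies. Let $X$ and $L_1,\dots,L_r$ be as in its conclusion. The forms $d\varphi_j$ define an injective morphism
$$T_{X/Z}\longrightarrow\bigoplus_j\cO_X(-L_j).$$
If $\cF\subset T_{X/Z}$ has rank $s>0$, then $\det\cF$ maps non-trivially to $\cO_X(-\sum_{j\in J}L_j)$ for some set $J$ of $s$ indices. This proves (i).

Taking the wedge product with $d\varphi_1\wedge\dots\wedge d\varphi_r$ shows that $K_X-\sum_jL_j$ is the sum of an effective class and the pullback of $K_Z$ under the rational map $X\dto Z$. This pullback is pseudoeffective because $Z$ is not uniruled. This proves (ii).

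Finally, if $T_h^+\ne0$ for some polarization $h$, then $T_h^+$ is a subsheaf of $T_{X/Z}$ of positive degree, by Theorem~\ref{thm-KST}. This contradicts (i), so $\Omega_X^1$ is generically nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
Let $\pi\colon Y\to X$ be a sequence of blow-ups such that $f\colon Y\to Z$ is a morphism. Let $\ell$ be the class of its general fiber, which is a smooth rational curve. Fix an ample divisor $H_Z$ on $Z$, and let $B_k$ be the classes given by Lemma~\ref{lem-dual} for $H_Z$. By Lemma~\ref{lem-transform}(i), we can write
$$\pi^*\pi_*f^*B_k=f^*B_k+E_k,$$
where $E_k$ is effective and $\pi$-exceptional.

The sequence $E_k$ is bounded. Indeed, an exceptional class is determined by its values on $\ker(\pi_*)\subset N_1(Y)$, and $E_k$ agrees with $-f^*B_k$ on this subspace. By Lemma~\ref{lem-dom}, the subspace lies in $\Rat(Y)$, so $f_*$ maps it to $\Rat(Z)$, where the $B_k$ are bounded.

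Let $H_Y$ and $H_X$ be ample on $Y$ and $X$. Every curve in $X$ is the image of a curve $C'$ as in Lemma~\ref{lem-lift}, and
$$\pi_*f^*B_k\cdot\pi_*C'\ge E_k\cdot C'\ge-c'H_Y\cdot C'\ge-cc'H_X\cdot\pi_*C'.$$
The constants do not depend on $k$ or on the curve. So there is a fixed ample divisor $A$ on $X$ such that $H_k:=\pi_*f^*B_k+A$ is ample for every $k$.

The degrees $\pi^*H_k\cdot\ell=(E_k+\pi^*A)\cdot\ell$ are bounded. We apply Lemma~\ref{lem-exchange} with $\alpha=\ell$, $\delta_0=\pi^*A$ and $\delta_1=\dots=\delta_n=\pi^*H_k$. It gives a constant $c''$ such that $H_k^n\le c''A\cdot H_k^{n-1}$ for all $k$. The class $\pi^*H_k-kf^*H_Z$ is pseudoeffective, so
\begin{equation}\label{eq-vertical}
f^*H_Z\cdot(\pi^*H_k)^{n-1}\le\frac1kH_k^n\le\frac{c''}k\,A\cdot H_k^{n-1}.
\end{equation}

We have $-\pi^*K_X\cdot\ell\ge-K_Y\cdot\ell=2$. Choose a rational number $\varepsilon>0$ such that $-\pi^*(K_X+\varepsilon A)$ is positive on $\ell$. A multiple of this divisor has a non-zero section on the generic fiber of $f$. So $-\pi^*(K_X+\varepsilon A)+af^*H_Z$ is $\bQ$-effective for some $a>0$. Intersecting with $(\pi^*H_k)^{n-1}$ and using~\eqref{eq-vertical}, we get
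$$-K_X\cdot H_k^{n-1}\ge\Big(\varepsilon-\frac{ac''}k\Big)A\cdot H_k^{n-1}.$$
This is positive for $k$ large. By approximation, there is an ample divisor $H$ with $K_X\cdot H^{n-1}<0$.

For $h=(H,\dots,H)$, the bundle $T_X$ has positive slope, so $T_h^+\ne0$. By Theorem~\ref{thm-KST}, we have $T_h^+\subset T_{X/Z}$. Both sheaves are saturated in $T_X$, and the second has rank one. Hence they are equal.
\end{proof}

\section{Uniruled threefolds}\label{sec-three}

On a surface, the movable classes are the nef classes. Condition (R) can then be read from the intersection form.

\begin{pro}\label{pro-surf}
A smooth projective surface $Z$ fails condition (R) if and only if it contains finitely many rational curves and their intersection matrix is negative definite.
\end{pro}

\begin{proof}
Assume that the rational curves $R_1,\dots,R_k$ of $Z$ have a negative definite intersection matrix. Let $H$ be ample, and let $B=H+\sum_ix_iR_i$ be orthogonal to all the $R_i$. The inverse of the intersection matrix has non-positive entries, so $x_i\ge0$. Thus $B$ is nef and big, and we apply Lemma~\ref{lem-nefbig}.

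Conversely, assume that $Z$ fails condition (R). Suppose that $v^2\ge0$ for some non-zero $v\in\Rat(Z)$. Up to sign, $v$ is pseudoeffective. Let $v=P+N$ be its Zariski decomposition. We have $P\ne0$, since otherwise $v^2=N^2<0$. So $P$ is a non-zero dominated nef class, which is a contradiction. Hence the intersection form is negative definite on $\Rat(Z)$.

A linear relation between distinct rational curves would give two non-zero effective divisors, without common components, in the same class. This class would have non-negative square. So the rational curves are linearly independent in $N_1(Z)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-three}]
By Proposition~\ref{pro-surf}, assertion (iv) means that $\dim Z=2$ and that $Z$ fails condition (R). If it holds, then Theorem~\ref{thm-pos} applies to every smooth projective model of $W$, and gives (i), (ii) and (iii). If it does not hold, then the model given by Theorem~\ref{thm-neg} violates each of (i), (ii) and (iii).
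\end{proof}

\end{document}
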